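\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbbn}{\mathbb{N}}

\begin{document}
\title{Strongly Polynomial Sequences beyond Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of graphs $(G_n)$ is strongly polynomial if ${\rm hom}(F,G_n)$ is a polynomial in $n$ for each graph $F$. Goodall, Ne\v set\v ril and Ossona de Mendez constructed such sequences by quantifier-free interpretation in sums of transitive tournaments. They conjectured that under mild assumptions there are no others, and proved this for graphs of bounded degree.

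We disprove the conjecture, even in its weakest form, which concerns induced monotone sequences and allows generalized basic structures. The blow-ups of paths with layers of sizes $1,2,\dots,n$ are a counterexample. No countable list of additional sequences repairs the conjecture, as there are $2^{\aleph_0}$ induced monotone strongly polynomial sequences with pairwise distinct sets of induced subgraphs. We also determine all hereditary classes in which the conjecture holds for large $n$. They are the classes obtained from graphs of bounded degree by complementing edges within and between boundedly many sets of vertices.
\end{abstract}

\noindent
{\bf Subject classification (MSC 2020)} Primary: 05C31, 05C60. Secondary: 03C13, 05C75.

\section{Introduction}
Counting homomorphisms from a graph $F$ to the complete graph $K_n$ gives the chromatic polynomial of $F$. Other sequences of target graphs give other graph polynomials. A sequence $(G_n)_{n\in\bbbn}$ is called {\em strongly polynomial} when, for each $F$, a single polynomial gives ${\rm hom}(F,G_n)$ for all $n$. It matters that small values of $n$ are included. For the sequence of paths, for instance, ${\rm hom}(F,G_n)$ agrees with a polynomial only beyond a threshold that depends on $F$.

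The study of these sequences goes back to de la Harpe and Jaeger~\cite{dlHJ}. Garijo, Goodall and Ne\v set\v ril~\cite{GGN} obtained a large family of them from coloured rooted trees. Goodall, Ne\v set\v ril and Ossona de Mendez~\cite{GNO} unified the known constructions by showing that every quantifier-free interpretation of a {\em basic sequence}, made of marked vertices and transitive tournaments of polynomial orders, is strongly polynomial. They extended this to {\em generalized basic sequences}, in which the $i$th vertex of a tournament is replaced by the $i$th term of another strongly polynomial sequence, called a parameter. Related results on eventually polynomial subgraph counts were obtained for FI-graphs by Ramos and White~\cite{RW}.

The authors of~\cite{GNO} conjectured a converse and proved it for graphs of bounded degree \cite[Theorem~5.3]{GNO}. Their precise question \cite[Problem~9.1]{GNO} concerns {\em induced monotone} sequences, those in which each $G_n$ is an induced subgraph of $G_{n+1}$. It asks whether every induced monotone strongly polynomial sequence is a quantifier-free interpretation of a generalized basic sequence. Bogart and Jim\'enez-Salazar~\cite[Section~3]{BJ} have recently recorded the completeness of the method as an open problem.

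We show that the answer is negative. Replace the $i$th vertex of a path on $n$ vertices by $i$ twins. The resulting sequence is induced monotone and strongly polynomial, but an interpretation of a generalized basic sequence can agree with it in only finitely many terms, even if the parameters are arbitrary sequences (Theorem~\ref{thm:stair}). A variation of this example gives continuum many sequences (Theorem~\ref{thm:cont}), so that no method in which a sequence has a finite description can be complete.

We also find the exact range of hereditary classes to which the bounded degree theorem extends (Theorem~\ref{thm:dich}). Up to finitely many terms, the conjecture holds for flips of graphs of bounded degree. In every other hereditary class it fails, even in the form of \cite[Problem~9.1]{GNO}. For this we give counterexamples in each of the thirteen minimal classes of Balogh, Bollob\'as and Weinreich~\cite{BBW05}, which include the star forests and the threshold graphs.

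\section{Preliminaries}
\subsection{Relational structures}
We write $\bbbn=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Graphs are simple, and signatures are finite and relational. A structure $\mathbf A$ has domain $A$. The {\em type} of a tuple is the set of atomic formulas, equalities included, that it satisfies. There are finitely many types of each length.

A {\em QF-interpretation scheme} $I=(p,\iota,\rho)$ consists of a positive integer $p$ and quantifier-free formulas $\iota$ and $\rho$, in $p$ and $2p$ variables respectively, with $\rho$ symmetric. The graph $I(\mathbf A)$ has as vertices the $p$-tuples satisfying $\iota$, two of them being adjacent when they satisfy $\rho$. This makes sense for infinite structures too. If $\mathbf A$ is an induced substructure of $\mathbf B$, then $I(\mathbf A)$ is an induced subgraph of $I(\mathbf B)$.

\subsection{Sequences of structures}
A sequence $(\mathbf A_n)_{n\in\bbbn}$ of finite structures is {\em strongly polynomial} if, for each quantifier-free formula, the number of tuples satisfying it in $\mathbf A_n$ is a polynomial in $n$. It is equivalent to count homomorphisms or induced substructures \cite[Theorem~2.5]{GNO}, and the property is preserved by QF-interpretations \cite[Corollary~4.6]{GNO}. For graphs it suffices to count connected induced subgraphs. Indeed, ${\rm hom}(F,G)$ is multiplicative over the components of $F$, and the image of a connected graph is connected.

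A {\em tail} of $(\mathbf A_n)$ is a sequence $(\mathbf A_{n+n_0})_{n\in\bbbn}$ with $n_0\geq0$. We use two elementary facts about polynomials over $\mathbb Q$.
\begin{itemize}
\item[(P1)] If $P$ is a polynomial, then $\sum_{a<i_1<\dots<i_r\leq b}P(i_1,\dots,i_r)$ is given, for all integers $a\leq b$, by a polynomial in $a$ and $b$.
\item[(P2)] A rational function taking integer values at all large integers is a polynomial. If its degree is $d$, its leading coefficient lies in $\frac1{d!}\mathbb Z$.
\end{itemize}

\section{Generalized basic structures}\label{sec:basic}
We recall the constructions of \cite[Sections 3 and 7]{GNO}. The {\em strong sum} $\oplus$ is the disjoint union of structures whose signatures have been made disjoint. For a sequence $\mathbf A=(\mathbf A_i)_{i\in\bbbn}$ of finite structures with a common signature, the {\em tower} $\mathbf T\langle\mathbf A\rangle_N$ is the disjoint union of the {\em levels} $\mathbf A_1,\dots,\mathbf A_N$, with two new relations. A unary relation $U$ holds everywhere, and $S(x,y)$ holds when $x$ lies on a lower level than $y$.

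\begin{definition}
A {\em generalized basic sequence} with {\em parameters} $\mathbf A^1,\dots,\mathbf A^k$ is a sequence
$$\mathbf C_n=\mathbf B^1\oplus\dots\oplus\mathbf B^\ell\oplus\mathbf T\langle\mathbf A^1\rangle_{Q_1(n)}\oplus\dots\oplus\mathbf T\langle\mathbf A^k\rangle_{Q_k(n)},$$
where the $\mathbf B^i$ are fixed finite structures and the $Q_j$ are non-constant polynomials with non-negative integer values on $\bbbn$. The sequence is {\em basic} if each $\mathbf B^i$ is a single vertex marked by a unary relation and each level is a single vertex with no relations of its own.
\end{definition}

The interpretations of $(\mathbf C_n)$ are strongly polynomial when the parameters are \cite[Theorem~7.4]{GNO}. We shall say explicitly when we make this assumption.

Choose $n_0$ such that all the $Q_j$ are increasing for $n\geq n_0$. The structures $\mathbf C_n$, $n\geq n_0$, then form a chain, whose union we denote by $\mathbf C$. Given a scheme $I$, we write $V_n$ for the vertex set of $I(\mathbf C_n)$ and $\deg_n$ for the degree in this graph. The next two lemmas concern only large $n$, and are unaffected by a translation of the index.

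\begin{lemma}\label{lem:types}
The following hold for arbitrary parameters.
\begin{itemize}
\item[(a)] If $n\geq n_0$, $\mathbf a$ is a tuple in $C_n$ and $\mathbf b$ is a tuple in $C\setminus C_n$, then the type of $(\mathbf a,\mathbf b)$ is determined by the types of $\mathbf a$ and $\mathbf b$, independently of $n$.
\item[(b)] For every $L$ there is $n_1\geq n_0$ such that, for $n_1\leq n\leq m$, each tuple of length at most $L$ in $C\setminus C_n$ has the same type as some tuple in $C\setminus C_m$.
\end{itemize}
\end{lemma}
\begin{proof}
The only true atomic formulas involving both some $a\in C_n$ and some $b\notin C_n$ are the formulas $S(a,b)$ with $a,b$ in the same tower. Towers are recognized by their unary relations, which gives (a). The set of types of length at most $L$ realized in $C\setminus C_n$ is finite and non-increasing in $n$. It is therefore eventually constant, which gives (b).
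\end{proof}

\begin{lemma}\label{lem:deg}
Suppose that the parameters are strongly polynomial, and let $I$ be a QF-interpretation scheme.
\begin{itemize}
\item[(a)] If $m\geq n_0$ and $v\in V_m$, then $\deg_n(v)$ is a polynomial in $n$ for $n\geq m$.
\item[(b)] The sum $\sum_{v\in V_{n+1}\setminus V_n}\deg_{n+1}(v)^2$ is a polynomial in $n$ for $n\geq n_0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n_0\leq m\leq n$, let $R_\tau(m,n)$ be the number of tuples of type $\tau$ in $C_n\setminus C_m$. To specify $\tau$ is to specify the tower of each coordinate, the relative order of the levels in each tower, and the type of the subtuple on each level. Hence $R_\tau(m,n)$ is a product, over the towers, of sums
$$\sum_{Q_j(m)<i_1<\dots<i_r\leq Q_j(n)}P_1(i_1)\cdots P_r(i_r),$$
where the polynomial $P_t(i)$ counts the tuples of a given type in $\mathbf A^j_i$. By (P1), $R_\tau$ is a polynomial in $m$ and $n$. Similarly, the number $R'_\sigma(n)$ of tuples of type $\sigma$ in $C_n$ is a polynomial in $n$.

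For (a), classify the neighbours of $v$ by the positions and values of their coordinates in $C_m$ and the type of their other coordinates. By Lemma~\ref{lem:types}(a), $\deg_n(v)$ is a linear combination of the $R_\tau(m,n)$ with coefficients independent of $n$. The sum in (b) counts triples consisting of a vertex outside $V_n$ and two of its neighbours. Separating the coordinates in $C_n$ from the others expresses it as a fixed linear combination of products $R'_\sigma(n)R_\tau(n,n+1)$.
\end{proof}

\section{A strongly polynomial sequence that is not an interpretation}
A {\em blow-up of a path} is a graph whose vertex set is partitioned into non-empty {\em layers} $X_i$, indexed by an interval of $\mathbb Z$, such that two vertices are adjacent exactly when they lie in consecutive layers. In a path on at least four vertices, no two vertices have the same neighbourhood. This gives the following observation.
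\begin{itemize}
\item[($*$)] In a blow-up of a path, an induced path on at least four vertices meets each layer at most once, and so runs monotonically through consecutive layers.
\end{itemize}

\subsection{Staircases}
\begin{definition}
The {\em staircase} $W_n$ is the blow-up of a path with layers $X_1,\dots,X_n$, where $|X_i|=i$.
\end{definition}

A {\em shape} is a tuple $\mathbf m=(m_0,\dots,m_{w-1})$ of positive integers. A set of vertices of $W_n$ has shape $\mathbf m$ and {\em top} $t$ if it consists of $m_i$ vertices of $X_{t-i}$ for each $0\leq i<w$. For $w\leq t\leq n$ the number of these sets is the value of the polynomial
$$B_{\mathbf m}(t)=\prod_{i=0}^{w-1}\binom{t-i}{m_i}.$$
For $1\leq t<w$ there are no such sets. In that case the factor with $i=t$ vanishes, so that
\begin{equation}\label{eq:vanish}
B_{\mathbf m}(t)=0\qquad(1\leq t<w).
\end{equation}

\begin{lemma}\label{lem:stairSP}
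The sequence $(W_n)$ is induced monotone and strongly polynomial.
\end{lemma}
\begin{proof}
Monotonicity is clear. Every connected set of vertices has a shape, the shape determines the induced subgraph, and there are finitely many shapes of each size. By~\eqref{eq:vanish}, the number of sets of shape $\mathbf m$ in $W_n$ is $\sum_{t=1}^nB_{\mathbf m}(t)$ for every $n\in\bbbn$. This is a polynomial in $n$.
\end{proof}

\subsection{Blow-ups of infinite paths}
\begin{lemma}\label{lem:noPath}
Let $\mathbf C$ be the union of a generalized basic sequence with arbitrary parameters, and let $I=(p,\iota,\rho)$ be a QF-interpretation scheme. Then $I(\mathbf C)$ is not a blow-up of an infinite path.
\end{lemma}
\begin{proof}
Suppose that it is, and index the layers $X_i$ by an interval that is unbounded above. If $V_m$ meets $X_{i+1}$ and $X_{i+3}$, then membership of $X_i$ can be read from the neighbourhood of a vertex in $V_m$. Indeed, the vertices of $X_i$ are exactly those adjacent to $X_{i+1}$ and not to $X_{i+3}$.

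Take $n_1$ from Lemma~\ref{lem:types}(b) with $L=3p$, and fix $n\geq n_1$ such that $V_n$ meets three consecutive layers. For $m\geq n$, call a vertex {\em $m$-free} if none of its coordinates lies in $C_m\setminus C_n$. Call a layer {\em free} if it contains an $m$-free vertex for every large $m$. Every layer meeting $V_n$ is free.

There are only finitely many free layers. By Lemma~\ref{lem:types}(a), the neighbourhood in $V_m$ of an $m$-free vertex is determined by the positions and values of its coordinates in $C_n$ and the type of its other coordinates. The number of such neighbourhoods is thus at most a constant $K$ independent of $m$. But any $K+1$ layers have distinct neighbourhoods in $V_m$ when $m$ is large.

We obtain a contradiction by showing that if $X_{i-2}$ and $X_i$ are free, then so is $X_{i+1}$. Let $m\geq n$ be large enough for $V_m$ to meet $X_{i-1}$, $X_{i+1}$ and $X_{i+3}$. Choose $m$-free vertices $u\in X_{i-2}$ and $v\in X_i$, and any $w\in X_{i+1}$. In the $3p$-tuple $(u,v,w)$, replace the subtuple of coordinates outside $C_n$ by a tuple of the same type outside $C_m$. By Lemma~\ref{lem:types}(a), the resulting tuple $(u',v',w')$ has the same type as $(u,v,w)$. So $u',v',w'$ are $m$-free vertices, and $w'$ is adjacent to $v'$ but not to $u'$.

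The coordinates of $u$ that were replaced already lay outside $C_m$. Hence, by Lemma~\ref{lem:types}(a) applied to $C_m$, the vertices $u$ and $u'$ have the same neighbours in $V_m$. Therefore $u'\in X_{i-2}$, and likewise $v'\in X_i$. A vertex adjacent to $X_i$ and not to $X_{i-2}$ lies in $X_{i+1}$. Thus $w'$ is an $m$-free vertex of $X_{i+1}$, as required.
\end{proof}

We can now answer \cite[Problem 9.1]{GNO}.

\begin{theorem}\label{thm:stair}
The staircases form an induced monotone strongly polynomial sequence. For every generalized basic sequence $(\mathbf C_n)$, with arbitrary parameters, and every QF-interpretation scheme $I$, there are only finitely many $n$ such that $I(\mathbf C_n)\cong W_n$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:stairSP}. Consider an induced embedding of $W_n$ in $W_m$, where $n\geq4$. By ($*$), it sends a transversal of the layers monotonically into consecutive layers. Changing one vertex of the transversal leaves at least three others in place, and these determine the layer of its image. So the embedding sends the layers of $W_n$ into distinct consecutive layers of $W_m$.

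If $I(\mathbf C_n)\cong W_n$ for infinitely many $n$, it follows that the union $I(\mathbf C)$ of these graphs is a blow-up of an infinite path. This contradicts Lemma~\ref{lem:noPath}.
\end{proof}

\begin{remark}
The theorem also holds for the quantifier-free schemes of \cite[Section~8]{GNO}, which take a quotient by an equivalence relation compatible with adjacency. Omitting the quotient replaces each vertex by a set of twins. This gives another blow-up of the same path, to which the proof applies.
\end{remark}

\section{Sequences in a hereditary class}
A class of graphs is {\em hereditary} if it is closed under isomorphism and induced subgraphs. Let $H$ be a graph with a vertex colouring $\gamma:V(H)\to[\ell]$, not necessarily proper, and let $M\subseteq[\ell]^2$ be symmetric. The {\em flip of $H$ along $M$} is obtained by reversing the adjacency of distinct vertices $u,v$ whenever $(\gamma(u),\gamma(v))\in M$. Any graph obtained in this way is an {\em $\ell$-flip} of $H$.

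\subsection{Counting functions with few values}
Suppose that each term of a strongly polynomial sequence is a flip of a graph of bounded degree. The colourings are not part of the structure and may vary irregularly with $n$. We shall recover suitable colourings by counting.

A {\em counting function} is a rational linear combination of functions
$$\mathbf u\mapsto|\{\mathbf y:\mathbf A\models\phi(\mathbf u,\mathbf y)\}|,$$
where $\phi$ is quantifier-free and the tuple $\mathbf y$ may be empty. Counting functions are closed under sums and products. In a strongly polynomial sequence, the sum of a counting function over all $\mathbf u$ is a polynomial in $n$.

The next lemma combines the classical recovery of a finitely supported measure from its moments with Hilbert's irreducibility theorem. We use the latter in the following form \cite[Chapter~9]{Lang}: given finitely many irreducible polynomials in $\mathbb Q(x)[y]$, there are infinitely many positive integers $x$ at which all of them specialize to irreducible polynomials in $\mathbb Q[y]$.

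\begin{lemma}\label{lem:few}
Let $(\mathbf A_n)$ be a strongly polynomial sequence of non-empty structures. Let $f$ be an integer-valued counting function whose number of distinct values on $\mathbf A_n$ is bounded. Then there are polynomials $p_1,\dots,p_r$ such that, for all large $n$, these values are exactly $p_1(n)<\dots<p_r(n)$. Moreover, some tail of $(\mathbf A_n)$ remains strongly polynomial when the $r$ relations $f(\mathbf u)=p_i(n)$ are added.
\end{lemma}
\begin{proof}
The moments $\mu_j(n)=\sum_{\mathbf u}f(\mathbf u)^j$ are polynomials. The matrix $(\mu_{i+j}(n))_{0\leq i,j<k}$ is the Gram matrix of $1,f,\dots,f^{k-1}$, so its determinant $\Delta_k(n)$ is non-zero exactly when $f$ takes at least $k$ values on $\mathbf A_n$. Let $r$ be the largest index for which $\Delta_r$ is not the zero polynomial. For large $n$, the function $f$ takes exactly $r$ values. The monic polynomial $y^r+\sum_{j<r}c_jy^j$ with these values as its roots satisfies
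$$\sum_{j<r}c_j\,\mu_{i+j}(n)=-\mu_{i+r}(n)\qquad(0\leq i<r).$$
By Cramer's rule, it is the specialization at $x=n$ of a fixed monic polynomial in $\mathbb Q(x)[y]$. All these specializations split over $\mathbb Q$, so by Hilbert's theorem the fixed polynomial splits over $\mathbb Q(x)$. Its roots $p_1,\dots,p_r$ are polynomials by (P2), and their order is eventually constant.

Pass to a tail on which the first assertion holds for all $n$. There the indicator function of the $i$th new relation is
$$\prod_{j\neq i}\frac{f(\mathbf u)-p_j(n)}{p_i(n)-p_j(n)}.$$
So the number of tuples satisfying any quantifier-free formula in the enlarged signature is given on the whole tail by a rational function of $n$. By (P2), this function is a polynomial.
\end{proof}

In particular, for such an $f$ and any constant $c$ we may add the relation $f(\mathbf u)\leq c$, since for large $n$ it is a fixed union of the new relations. We may also add any relation defined by a quantifier-free formula.

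\subsection{Flips of bounded degree graphs}
The following theorem extends \cite[Theorem 5.3]{GNO}. The idea of recovering a flip from pairs of vertices with almost equal neighbourhoods appears in the work of Gajarsk\'y, Hlin\v en\'y, Obdr\v z\'alek, Lokshtanov and Ramanujan~\cite{GHOLR}. Lemma~\ref{lem:few} allows us to do this without losing polynomiality.

\begin{theorem}\label{thm:flip}
Fix $\ell$ and $D$, and let each $G_n$ be an $\ell$-flip of a graph of maximum degree at most $D$. The following are equivalent:
\begin{enumerate}
\item some tail of $(G_n)$ is strongly polynomial;
\item there are vertex-coloured graphs $F_1,\dots,F_q$, polynomials $P_1,\dots,P_q$ and a fixed set $M$ such that, for large $n$, the graph $G_n$ is isomorphic to the flip along $M$ of the disjoint union $\sum_iP_i(n)F_i$;
\item some tail of $(G_n)$ is a QF-interpretation of a basic sequence.
\end{enumerate}
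\end{theorem}
\begin{proof}
That 3 implies 1 is \cite[Corollary 5.1]{GNO}. Assume 2. Index the copies of $F_i$ by a tournament of order $P_i(n)$, or by $P_i$ marked vertices if $P_i$ is constant, and take a further marked vertex for each vertex of each $F_i$. A vertex of $G_n$ is then a pair consisting of the index of a copy of $F_i$ and a vertex of $F_i$. Adjacency is defined by equality of indices and by the marks. This gives 3.

Now assume 1. We may suppose that the graphs are non-empty. We shall apply Lemma~\ref{lem:few} finitely many times, passing to a tail whenever necessary.

\smallskip\noindent{\em Step 1: a canonical partition.}
For each $n$ fix a colouring witnessing the hypothesis. For a non-empty colour class $P$, let $U_P$ be the union of the colour classes flipped with $P$. Then
\begin{equation}\label{eq:near}
|N(u)\mathbin\triangle U_P|\leq D+1\qquad(u\in P).
\end{equation}
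The pseudometric $\delta(u,v)=|N(u)\mathbin\triangle N(v)|$ is a counting function, and by~\eqref{eq:near} it takes at most $\ell^2(4D+5)$ values. These values are given by polynomials. Let $c$ be the largest constant polynomial among them, which exists since $\delta(u,u)=0$. The non-constant ones tend to infinity, so for large $n$ no value $y$ satisfies $c<y\leq\max(2c,2D+2)$. Hence $\delta(u,v)\leq c$ defines an equivalence relation $\sim$, whose classes are unions of colour classes. Add it to the structure.

The size of the $\sim$-class of $u$ is now a counting function with at most $\ell$ values. Let $Z$ be the set of vertices at which its value is one of the constant polynomials, and add $Z$. Then $|Z|$ is bounded, and the sizes of the $\sim$-classes outside $Z$ tend to infinity.

Put $u\approx v$ if either $u=v$, or $u$ and $v$ lie outside $Z$, satisfy $u\sim v$, and have the same neighbours in $Z$. This equivalence relation has boundedly many classes. It may be added because $|(N(u)\mathbin\triangle N(v))\cap Z|$ is a bounded counting function.

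Finally, if $X$ and $Y$ are the $\approx$-classes of $u$ and $v$, let $g(u,v)$ be the number of adjacent pairs in $X\times Y$ minus the number of other pairs. This is again a counting function with boundedly many values. Add the symmetric relation $\Phi$ defined by $g(u,v)>0$. Let $H_n$ be obtained from $G_n$ by reversing the adjacency of the pairs of distinct vertices in $\Phi$. Its edge relation is quantifier-free definable in the enlarged structure.

\smallskip\noindent{\em Step 2: the components of $H_n$ have bounded order.}
Put $K=c+D+1$, and let $X,Y$ be $\approx$-classes, possibly equal. We claim that either every vertex of $X$ has at most $K$ neighbours in $Y$, or every vertex of $X$ has at most $K$ non-neighbours in $Y$.

If $X$ or $Y$ lies in $Z$, this is immediate from the definition of $\approx$. Otherwise let $X',Y'$ be the $\sim$-classes containing them, and let $P$ be a largest colour class in $X'$. For large $n$ we have $|P|>c+2D+2$. For any colour classes $Q,Q'\subseteq Y'$, inequality~\eqref{eq:near} gives $|U_Q\mathbin\triangle U_{Q'}|\leq c+2D+2$, so $P$ is flipped with both or with neither. Thus $Y'$ is contained in $U_P$ or disjoint from it. The claim follows, as $|N(u)\mathbin\triangle U_P|\leq K$ for all $u\in X'$.

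When $|Y|>2K$, the relation $\Phi$ holds on $X\times Y$ exactly in the second case of the claim. So in $H_n$ each vertex has at most $2K$ neighbours in each $\approx$-class, and the graphs $H_n$ have bounded degree.

We now argue as in \cite[Theorem 5.3]{GNO}. Let $d$ be the degree of the polynomial $|V(H_n)|$. For each $k$, the number of $k$-vertex paths in $H_n$ is a polynomial of degree at most $d$. If $k$ exceeds the orders of the first $d+1$ terms of the tail, this polynomial has $d+1$ zeros and so vanishes. Thus both degrees and path lengths are bounded, and all components have order at most some constant $h$.

\smallskip\noindent{\em Step 3: naming the classes.}
The number of $k$-tuples of pairwise inequivalent vertices is a polynomial for each $k$. Hence the number $r$ of $\approx$-classes is eventually constant. An ordered transversal $\mathbf z=(z_1,\dots,z_r)$ of the classes colours $H_n$, by giving colour $a$ to the class of $z_a$.

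List the connected graphs of order at most $h$ with colours in $[r]$, up to isomorphism and by non-decreasing order, as $F_1,\dots,F_q$. Let $a_i(\mathbf z)$ and $m_i(\mathbf z)$ be the numbers of induced subgraphs and of components of the coloured graph $H_n$ that are isomorphic to $F_i$. Set both to zero if $\mathbf z$ is not a transversal. The $a_i$ are counting functions, and $a_j=\sum_ib_{ji}m_i$, where $b_{ji}$ is the number of induced copies of $F_j$ in $F_i$. The matrix $(b_{ji})$ is unitriangular, so the $m_i$ are counting functions too. Each takes at most $r!+1$ values, and we apply Lemma~\ref{lem:few} to all of them.

The transversals now fall into finitely many quantifier-free definable sets, on each of which every $m_i(\mathbf z)$ equals a fixed polynomial $P_i(n)$ and the set $M=\{(a,b):\Phi(z_a,z_b)\}$ is fixed. The sizes of these sets are polynomials, not all zero. So one of the sets is non-empty for all large $n$, and it gives statement 2.
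\end{proof}

\subsection{Concrete counterexamples}
Let $\mathbf s=(s_i)$ be a finite list of positive integers. For each $i$ take a {\em block} consisting of a {\em centre} $c_i$ and a set $L_i$ of $s_i$ {\em leaves}. We define seven graphs on the disjoint union of the blocks.
\begin{itemize}
\item In $\Gamma_1(\mathbf s)$, two vertices are adjacent when they lie in the same block.
\item In $\Gamma_2(\mathbf s),\dots,\Gamma_5(\mathbf s)$, the centre $c_i$ is adjacent to the leaves in $L_i$ and to no other leaves. The centres form a clique or an independent set, and so does the set of all leaves. This gives four choices.
\item In $\Gamma_6(\mathbf s)$ and $\Gamma_7(\mathbf s)$, the centre $c_i$ is adjacent to the leaves in $L_k$ exactly when $i\leq k$, and the leaves form an independent set. The centres form an independent set in $\Gamma_6$ and a clique in $\Gamma_7$.
\end{itemize}

A set of vertices is chosen by selecting blocks, a number of leaves in each, and possibly their centres. So the number of induced copies of a fixed graph in $\Gamma_j(\mathbf s)$ is a fixed linear combination of sums
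\begin{equation}\label{eq:blocks}
\sum_{i_1,\dots,i_k}\ \prod_{t=1}^k\binom{s_{i_t}}{m_t},
\end{equation}
taken over distinct indices if $j\leq5$ and over increasing indices if $j\geq6$. In the first case, inclusion-exclusion expresses~\eqref{eq:blocks} as a fixed polynomial in the power sums $\sum_is_i^e$, $e\geq0$.

\subsubsection{Cliques and stars}
Intervals below consist of integers. For $a\in\{1,2,3\}$ and $t\in\{0,1,2\}$ put
$$R_{a,t}(n)=\{s\in(an,(a+3)n]:\ s\equiv t^2+a(n-t)\pmod 3\}.$$
An integer $s\in(3n,4n]$ lies in all three intervals $(an,(a+3)n]$. For each of the two values $t\not\equiv n$, it belongs to $R_{a,t}(n)$ for exactly one $a$. For $t\equiv n$, it belongs to all three sets if $s\equiv n^2$ and to none otherwise.

We may therefore define $\Lambda_n$ as the multiset union of the nine sets $R_{a,t}(n)$ with two copies of $(3n,4n]$ removed. It has $7n$ elements, all in $(n,6n]$, and
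\begin{equation}\label{eq:parabola}
\text{for }3n<s\leq4n,\qquad s\in\Lambda_n\iff s\equiv n^2\pmod3.
\end{equation}

\begin{proposition}\label{prop:unordered}
For $1\leq j\leq5$, the sequence $G_n=\Gamma_j(\Lambda_n)$ is induced monotone and strongly polynomial. No tail of it is a QF-interpretation of a generalized basic sequence with strongly polynomial parameters.
\end{proposition}
\begin{proof}
We have $R_{a,t}(n)=\{an+b+3i:0\leq i<n\}$, where $b\in\{1,2,3\}$ is congruent to $t^2-at$ and does not depend on $n$. By (P1) the power sums of $\Lambda_n$ are polynomials in $n$, so the sequence is strongly polynomial.

Let $N_n(x)$ count the elements of $\Lambda_n$ that are at least $x$. For monotonicity it suffices to prove $N_{n+1}(x)\geq N_n(x)$ for integers $x\leq6n$, since the blocks can then be matched in decreasing order of size. For fixed $a$, the three sets $R_{a,t}(n)$ cover their interval with multiplicities of period three, equal to $0,1,2$ in some order. Replacing these multiplicities by $1$ changes $N_n(x)$ by at most one. Hence $|N_n(x)-N'_n(x)|\leq3$, where $N'_n$ is the corresponding count for the multiset union of
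$$(n,6n],\qquad(2n,3n],\qquad(4n,5n].$$
If $x\leq n+1$, then $N'_{n+1}(x)-N'_n(x)=7$. If $n+2\leq x\leq6n$, the contribution of the first interval increases by $6$ and the other two do not decrease. In both cases $N_{n+1}(x)\geq N_n(x)$.

Suppose that a tail is an interpretation as in the statement. For large $n$ we identify the $G_n$ with the chain of graphs of Section~\ref{sec:basic}. If $j\geq2$ and $n$ is large, every centre of $G_n$ is a centre of $G_{n+1}$. When the leaves are independent, this holds because leaves have degree one and centres have larger degree. When they form a clique, leaves of $G_n$ have degree at least $7n^2$ and centres of $G_{n+1}$ have degree at most $13(n+1)$. So leaves remain leaves, and a centre, being non-adjacent to some leaf, cannot become one.

Take $m$ large. By~\eqref{eq:parabola} there is a centre $v$ of $G_m$ whose number of leaves lies in $(3m+6,3m+9]$. For $n\geq m$, let $s(n)$ be the number of leaves in the block of $G_n$ containing $v$. Depending on $j$, this is $\deg_n(v)$ or $\deg_n(v)-(7n-1)$, so it is a polynomial by Lemma~\ref{lem:deg}(a). As $n<s(n)\leq6n$, it is linear with slope between $1$ and $6$. For $n\in\{m,m+1,m+2\}$ it follows that
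$$3n\leq3m+6<s(n)\leq3m+21\leq4n,$$
and so $s(n)\equiv n^2\pmod3$. Taking second differences gives $0\equiv2\pmod3$, a contradiction.
\end{proof}

\subsubsection{Chain graphs and threshold graphs}
\begin{proposition}\label{prop:ordered}
Let $s_i(n)=(3i-n)^2+1$. For $j\in\{6,7\}$, the sequence $G_n=\Gamma_j(s_0(n),\dots,s_n(n))$ is induced monotone and strongly polynomial. No tail of it is a QF-interpretation of a generalized basic sequence with strongly polynomial parameters.
\end{proposition}
\begin{proof}
The sums~\eqref{eq:blocks} are polynomials in $n$ by (P1). We have
\begin{equation}\label{eq:shift}
\begin{aligned}
s_i(n+1)\geq s_i(n)&\iff3i\leq n,\\
s_{i+1}(n+1)\geq s_i(n)&\iff3i\geq n-1.
\end{aligned}
\end{equation}
So $G_n$ embeds in $G_{n+1}$ by sending block $i$ into block $i$ if $3i\leq n$, and into block $i+1$ otherwise.

Now consider any induced embedding of $G_n$ in $G_{n+1}$, with $n$ large, and use primes for the blocks of $G_{n+1}$. Centres of $G_n$ have degree greater than $4n^2$, while leaves of $G_{n+1}$ have degree at most $n+2$. Hence each $c_i$ is sent to a centre $c'_{\sigma(i)}$. For $i<n$, the image of a leaf in $L_i$ is adjacent to $c'_{\sigma(i)}$ and not to $c'_{\sigma(i+1)}$. Since the centres form a clique or an independent set, this image is a leaf, lying in some $L'_k$ with $\sigma(i)\leq k<\sigma(i+1)$. In particular, $\sigma$ is increasing.

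Let $t\in\{0,\dots,n+1\}$ be the value omitted by $\sigma$. Then $L_i$ is sent into $L'_i$ for $i\leq t-2$, and into $L'_{i+1}$ for $t\leq i<n$. The first line of~\eqref{eq:shift} gives $t\leq n/3+2$, and the second then gives $t\geq(n-1)/3$.

The centre $c'_t$ is adjacent to the image of $L_{n-1}$, so it is not the image of a leaf either. Its degree is
$$\sum_{k=t}^{n+1}s_k(n+1)+O(n)=n^3\int_{1/3}^1(3x-1)^2\,dx+O(n^2)=\frac89n^3+O(n^2).$$
The other vertices outside the image are $O(n^3)$ leaves, each of degree $O(n)$. The sum of the squared degrees of all vertices outside the image is therefore $\frac{64}{81}n^6+O(n^5)$, whichever embedding is chosen. Since $6!\cdot64/81$ is not an integer, (P2) shows that this sum does not agree with a polynomial for all large $n$. Lemma~\ref{lem:deg}(b) completes the proof.
\end{proof}

\subsection{The characterization}
Let $\mathcal K_j$ be the class of induced subgraphs of the graphs $\Gamma_j(\mathbf s)$. Thus $\mathcal K_1$ consists of the disjoint unions of cliques, one of $\mathcal K_2,\dots,\mathcal K_5$ of the star forests, $\mathcal K_6$ of the bipartite chain graphs, and $\mathcal K_7$ of the threshold graphs. The last class is closed under complementation. The $\mathcal K_j$ and the classes of their complements are the {\em thirteen minimal classes}.

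The following statement combines two results: the list of minimal classes of infinite distinguishing number~\cite{BBW05}, and the structure of classes of finite distinguishing number~\cite{BBW00}. See also~\cite{ACFL}.

\begin{theorem}[Balogh, Bollob\'as and Weinreich]\label{thm:BBW}
Let $\mathcal C$ be a hereditary class containing none of the thirteen minimal classes. There are constants $c,k,d$ such that each graph in $\mathcal C$, after deletion of at most $c$ vertices, has a partition into at most $k$ parts with the following property. For any two parts, possibly equal, either every vertex of each has at most $d$ neighbours in the other, or every vertex of each has at most $d$ non-neighbours in the other.
\end{theorem}

\begin{theorem}\label{thm:dich}
For a hereditary class $\mathcal C$ of graphs, the following are equivalent:
\begin{itemize}
\item[(i)] every strongly polynomial sequence in $\mathcal C$ has a tail that is a QF-interpretation of a basic sequence;
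\item[(ii)] every induced monotone strongly polynomial sequence in $\mathcal C$ has a tail that is a QF-interpretation of a generalized basic sequence with strongly polynomial parameters;
\item[(iii)] $\mathcal C$ contains none of the thirteen minimal classes;
\item[(iv)] there are $\ell$ and $D$ such that every graph in $\mathcal C$ is an $\ell$-flip of a graph of maximum degree at most $D$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Complementation preserves all the properties of sequences involved in (ii), so Propositions~\ref{prop:unordered} and~\ref{prop:ordered} show that (ii) implies (iii). Assume (iii) and apply Theorem~\ref{thm:BBW}. Give each deleted vertex its own colour, and colour every other vertex by its part and its set of deleted neighbours. This gives (iv), with $\ell=c+k2^c$ and $D=kd$. Finally, (iv) implies (i) by Theorem~\ref{thm:flip}.
\end{proof}

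\begin{remark}
Each minimal class other than the star forests contains graphs with arbitrarily large balanced complete bipartite subgraphs. A class closed under all subgraphs therefore satisfies these conditions exactly when it omits some star forest.
\end{remark}

\section{Going further}
One might try to rescue the conjecture by adding the staircases to the basic structures, or by allowing quantifiers. We show that no such change suffices. By~\eqref{eq:vanish}, the number of sets of a given shape that cross all of the $k$ largest layers of $W_n$ is a polynomial vanishing for $n<k$. We can use this to make a free choice for each $k$ that is detected only by such sets. The choice is a twist in the spirit of Cai, F\"urer and Immerman~\cite{CFI}.

For $k\in[n]$, let $W_{n,k}$ be the subgraph of $W_n$ induced by its $k$ largest layers. A {\em cap} on a layer is a pair of new adjacent vertices, both joined to every vertex of that layer.

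\begin{definition}
Let $\Sigma\subseteq\{4,5,\dots\}$. To form $G_n^\Sigma$, take two disjoint copies of $W_{n,k}$ for each $k\in[n]$. Put an {\em upper cap} on the largest layer of the first copy. Put a {\em lower cap} on the smallest layer of the first copy if $k\in\Sigma$, and on the smallest layer of the second copy otherwise.
\end{definition}

Let $D_k$ be the path on $k$ vertices with a cap on each end.

\begin{theorem}\label{thm:cont}
For every $\Sigma$, the sequence $(G_n^\Sigma)$ is induced monotone and strongly polynomial, and its terms have order $O(n^3)$. For $4\leq k\leq n$, the graph $D_k$ is an induced subgraph of $G_n^\Sigma$ if and only if $k\in\Sigma$. Hence these $2^{\aleph_0}$ sequences have pairwise distinct sets of induced subgraphs.
\end{theorem}
\begin{proof}
The order is $2\sum_{t=1}^nt^2+4n$. To pass from $n$ to $n+1$, one adds a vertex to every layer and adds the two capped copies with $k=n+1$. So the sequence is induced monotone.

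There are $2n$ caps, so the sets contained in a cap are counted by polynomials. Any other connected set consists of a set of some shape $\mathbf m=(m_0,\dots,m_{w-1})$ in one copy of some $W_{n,k}$, together with $a$ vertices of an upper cap and $b$ vertices of a lower cap on that copy. The set meets the largest layer if $a>0$, and the smallest layer if $b>0$. The data $(a,b,\mathbf m)$ determine the induced subgraph. The number of sets of this description is $\binom2a\binom2b$ times
$$\begin{cases}
2\sum_{t=1}^n(t-w+1)B_{\mathbf m}(t)&\text{if }a=b=0,\\[2pt]
(n-w+1)B_{\mathbf m}(n)&\text{if }a>0,\ b=0,\\[2pt]
\sum_{t=1}^nB_{\mathbf m}(t)&\text{if }a=0,\ b>0,\\[2pt]
B_{\mathbf m}(n)&\text{if }a,b>0\text{ and }w\in\Sigma,\\[2pt]
0&\text{if }a,b>0\text{ and }w\notin\Sigma.
\end{cases}$$
Indeed, a set with top $t\geq w$ fits in $W_{n,k}$ for $t-w+1$ values of $k$, and meets the smallest layer for exactly one of them. If it meets both end layers, then $k=w$. By~\eqref{eq:vanish}, the terms with $t<w$ vanish, and the formulas remain correct for $n<w$. Each is a polynomial in $n$, so the sequence is strongly polynomial.

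If $k\in\Sigma$ and $k\leq n$, a transversal of the first copy of $W_{n,k}$ and the two caps induce $D_k$. Conversely, consider an induced $D_k$ with $k\geq4$. Deleting the edge inside each cap makes $G_n^\Sigma$ bipartite, so every triangle contains a cap. The two triangles of $D_k$ therefore contain the two caps on a copy of $W_{n,k'}$ with $k'\in\Sigma$. The vertices of a cap have the same closed neighbourhood, so they are the vertices of degree two in their triangle. The remaining $k$ vertices form an induced path between the end layers of $W_{n,k'}$. By ($*$), $k=k'$.
\end{proof}

\begin{corollary}
No countable family of graph sequences contains a tail of every induced monotone strongly polynomial sequence. Moreover, there is such a sequence $(G_n)$ for which the function $(F,n)\mapsto{\rm hom}(F,G_n)$ is not computable.
\end{corollary}
\begin{proof}
Every tail of $(G_n^\Sigma)$ determines $\Sigma$. The number of induced copies of $D_k$ in $G_k^\Sigma$ can be computed from homomorphism numbers by inclusion-exclusion, so for the second assertion it suffices to take $\Sigma$ undecidable.
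\end{proof}

The first assertion applies, for example, to all first-order or second-order interpretations of any countable collection of sequences.

\section{Discussion}
The bounded degree theorem of~\cite{GNO} describes all terms of a sequence, whereas Theorem~\ref{thm:flip} describes a tail. This difference cannot be removed. Let $G_1$ have no vertices, and let $G_n=K_n+(n-2)K_1$ for $n\geq2$. These graphs are $2$-flips of edgeless graphs. The sequence is induced monotone, and it is strongly polynomial because
$${\rm hom}(F,G_n)={\rm hom}(F,K_n)+(n-2)\,{\rm hom}(F,K_1)$$
for every connected $F$ and every $n\geq1$.

Suppose that the whole sequence is a QF-interpretation of a basic sequence. The number of vertices of each type that occurs is a polynomial $\prod_j\binom{Q_j(n)}{k_j}$, where $k_j$ is the number of elements used from the $j$th tournament. These polynomials are non-negative on $\bbbn$ and sum to $2n-2$, so each is $n-1$ or $2n-2$. Each type thus uses exactly one tournament element, and its vertices form a clique or an independent set.

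For large $n$ there must then be two types. One consists of $n-1$ vertices of $K_n$, and the other of the remaining vertices. The edges between them form a star with $n-1$ edges. But adjacency between two such types is constant if they use different tournaments, and is a union of some of the relations $<$, $=$, $>$ if they use the same one. None of these gives a star.

\section{Conclusion and open problems}
Interpretations of basic sequences describe the strongly polynomial sequences of a hereditary class, up to finitely many terms, exactly when the class consists of flips of graphs of bounded degree, with a bounded number of colours. We have not obtained a description of all strongly polynomial sequences, and Theorem~\ref{thm:cont} shows that any such description must allow infinitely many independent choices. Two weaker forms of the conjecture are left open by our results.

The staircases and the graphs of Proposition~\ref{prop:unordered} have quadratic order. We do not know whether this is the slowest possible growth of a counterexample that persists in every tail.

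\begin{problem}
Does every strongly polynomial sequence of graphs of order $O(n)$ have a tail that is a QF-interpretation of a basic sequence?
\end{problem}

The second question replaces isomorphism by containment.

\begin{problem}
Given a strongly polynomial sequence $(G_n)$, is there a QF-interpretation $(H_n)$ of a basic sequence such that every $G_n$ is an induced subgraph of some $H_m$?
\end{problem}

\end{document}
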